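\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{void}[prop]{}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\A{\mathcal{A}}
\def\tC{\hat{\mathcal{C}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}

\title[Prescribed bi-invariant geometry]{Finitely generated simple groups with prescribed bi-invariant geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed an arbitrary countable group with a bi-invariant word metric into a finitely generated simple group so that the inclusion is a quasi-isometry of bi-invariant word metrics. This determines exactly which bi-invariant geometries come from finitely generated groups. It yields a finitely generated simple group with continuum many pairwise non-homeomorphic bi-invariant asymptotic cones, and one whose directional asymptotic cone is not independent of scaling. Both answer questions of K\k{e}dra and Libman.
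\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical context}
The asymptotic cones of a finitely generated group with its ordinary word metric may depend on the ultrafilter. Thomas and Velickovic \cite{TV} found a group with two non-homeomorphic cones, and Dru\c{t}u and Sapir \cite{DS} found one with continuum many.

A finitely generated group carries a second canonical metric, the \emph{bi-invariant word metric}, in which every conjugate of a generator has length one \cite{BIP,BGKM}. Its asymptotic cones are topological groups \cite{CZ}. K\k{e}dra and Libman \cite{KL} introduced the directional asymptotic cone $\tC(G)$ in order to study them without choosing an ultrafilter. They left the following questions open.
\begin{enumerate}[label=(\arabic*)]
\item Can the asymptotic cone of a bi-invariant metric depend on the ultrafilter?
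\item Can a finitely generated group have a non-contractible cone with respect to its bi-invariant word metric?
\item Is there a group whose directional cone is not independent of scaling?
\end{enumerate}

Behind these lies a more basic problem: \emph{which bi-invariant geometries come from finitely generated groups?} Without finite generation it is easy to design groups with unusual cones. With it, there is no freedom left in the choice of the metric, and the cones are hard to compute. Even for the free group, torsion in the cone was found only recently \cite{KLN}. We solve this problem by showing that finite generation imposes only the obvious restrictions.

\subsection{The realisation theorem}
If $S$ is a symmetric conjugation-invariant generating set of a group, possibly infinite, we write $\|\ \|_S$ and $d_S$ for its word norm and word metric. If $a$ normally generates $G$, then $\|g\|_a$ is the least number of conjugates of $a^{\pm1}$ whose product is $g$. For a finitely generated simple group, every $a\neq1$ defines in this way the bi-invariant word metric, up to bi-Lipschitz equivalence.

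\begin{theorem}\label{T:main}
Let $\Gamma$ be a countable group and $S$ a symmetric conjugation-invariant generating set. There is a finitely generated simple group $G$ containing $\Gamma$ such that the inclusion $(\Gamma,d_S)\to G$ is a quasi-isometry, where $G$ has its bi-invariant word metric.

More precisely, there is a map $q\colon G\to\Gamma$ which is the identity on $\Gamma$ and satisfies, for all $g,h\in G$ and all $1\neq a\in G$,
\begin{enumerate}[label=(\alph*)]
\item $d_S\big(q(gh),q(g)q(h)\big)\le 1$;
\item $\dfrac{\|q(g)\|_S}{\|q(a)\|_S+3}\le\|g\|_a\le 32\,\|q(g)\|_S+144$.
\end{enumerate}
\end{theorem}

We stress that $\Gamma$ is coarsely \emph{dense} in $G$. Thus the theorem prescribes the whole large-scale geometry of $G$, and with it all of its asymptotic cones. It leads to the following classification, whose terms are explained in Section \ref{S:norms}.

\begin{theorem}\label{T:classification}
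The following are equivalent for a group $\Lambda$ with a bi-invariant metric.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ is large-scale geodesic and has a countable coarsely dense subset.
\item $\Lambda$ is quasi-isometric to a finitely generated group with its bi-invariant word metric.
\item $\Lambda$ is coarsely isomorphic to a finitely generated simple group with its bi-invariant word metric.
\end{enumerate}
\end{theorem}

\begin{example}
Every separable group with a bi-invariant length metric satisfies (a). Hence the Hamiltonian diffeomorphism group of any closed symplectic manifold, with Hofer's metric, is coarsely isomorphic to a finitely generated simple group. So is Hilbert space.
\end{example}

\subsection{Asymptotic cones}
The next theorem answers questions (1) and (2). It is proved in Section \ref{S:cones}. Cones are taken with respect to the bi-invariant word metric and the scaling sequence $s_n=n$.

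\begin{theorem}\label{T:cones}
There is a finitely generated simple group $G$ with the following property. For every set $A$ of primes there are a non-principal ultrafilter $\omega$, a Banach space $E$ and a homeomorphism
\[
\Cone_\omega(G)\cong E\times\prod_{p\in A}\PSU(p).
\]
In particular, $G$ has a contractible cone, and it has continuum many cones with pairwise non-isomorphic fundamental groups.
\end{theorem}

Question (3) is answered in Section \ref{S:scaling}.

\begin{theorem}\label{T:scaling}
There is a finitely generated simple group which, with its bi-invariant word metric, is not independent of scaling.
\end{theorem}

\subsection{Quasimorphisms}
Let $Q(G)$ be the space of homogeneous quasimorphisms on a perfect group $G$, normed by the defect. If $G$ is countable, Bavard duality identifies $Q(G)$ with the dual of a separable Banach space \cite[Section 2.6]{Cal}. In Section \ref{S:Banach} we show that there is no other restriction.

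\begin{theorem}\label{T:Banach}
For every separable real Banach space $E$ there is a finitely generated simple group $G$, coarsely isomorphic to $E$, such that $Q(G)$ is isomorphic to $E^*$ as a Banach space.
\end{theorem}

\begin{example}
Apply Theorem \ref{T:main} to $\Gamma=\bigoplus_\NN\ZZ/2$ with the Hamming norm. The group $G$ is unbounded, but its squares and commutators have bounded norm. Therefore it has infinite commutator width and no unbounded quasimorphisms. Finitely generated simple groups with these properties were first constructed by Muranov \cite{Mur}. The directional cone of $G$ is trivial by \cite[Proposition 7.2]{KL}, whereas its ultrafilter cones are non-trivial groups of exponent two.
\end{example}

\subsection{The construction}
Our model is the group of homeomorphisms of $\RR$ that commute with integer translations. It preserves the function $\delta(x,y)=\lfloor y-x\rfloor$, which is additive up to an error of $1$. So $g\mapsto\delta(0,g(0))$ is a quasimorphism. The group is so flexible that elements on which this quasimorphism is small are products of few commutators \cite{EHN}.

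We replace the covering $\RR\to\RR/\ZZ$ by a principal $\Gamma$-bundle over an infinite tree-like space. The function $\delta$ becomes parallel transport along arcs. Transport around three points is non-trivial only because of a twist at their median, and this twist lies in $S$. Hence $\delta$ is multiplicative up to an error of $1$, however large $S$ is and whether or not $\Gamma$ is abelian. In Section \ref{S:trees} we construct a homogeneous bundle of this kind. In Section \ref{S:aut} we study its automorphism group. In Section \ref{S:G} we find a finitely generated subgroup which retains enough flexibility for $\delta$ to control its entire bi-invariant geometry.

\subsection{Relation to earlier work}
Every countable group embeds in a finitely generated simple group, by a theorem of Hall \cite{Hall}. Belk and Zaremsky \cite{BZ} showed that a finitely generated group admits such an embedding which is undistorted for the ordinary word metrics. For those metrics a proper subgroup of an infinite simple group is never coarsely dense, so Theorem \ref{T:main} has no counterpart there. An infinitely generated group whose bi-invariant cone is not simply connected was given by Karlhofer \cite{Kar}. Coarse isomorphisms are the isomorphisms in the theory of coarse groups of Leitner and Vigolo \cite{LV}.

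We borrow several ideas. Cocycles concentrated at the median of a tripod occur in the work of Duchesne and Monod on dendrites \cite{DM}, and in Rolli's quasimorphisms with values in metric groups \cite{Rol}. Our automorphism group is related to the kaleidoscopic groups of Duchesne, Monod and Wesolek \cite{DMW}, and is obtained by Fra\"{\i}ss\'e's method. Lemma \ref{L:BIP} is the displacement argument of Burago, Ivanov and Polterovich \cite{BIP}. The use of a sparse sequence in Lemma \ref{L:HinG} goes back to B.~H. and H.~Neumann \cite{NN} and to Hall.

We do not decide whether the cones of a finitely \emph{presented} group, in particular those of a free group, can be non-homeomorphic.

\section{Conjugation-invariant norms}\label{S:norms}

We write $[x,y]=xyx^{-1}y^{-1}$. Bi-invariant metrics $d$ correspond to conjugation-invariant norms through $d(g,h)=\|g^{-1}h\|$.

\begin{void}[Coarse isomorphisms]\label{V:coarse}
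A subset of a metric space is {\bf coarsely dense} if every point lies within a fixed distance of it. A {\bf coarse isomorphism} between groups with bi-invariant metrics is a quasi-isometry $f$ such that $d(f(gh),f(g)f(h))$ is bounded. For every ultrafilter and scaling sequence, the formula $\{g_n\}\mapsto\{f(g_n)\}$ then defines a bi-Lipschitz isomorphism of asymptotic cones.
\end{void}

\begin{lemma}\label{L:lower}
Suppose that $q\colon G\to\Gamma$ satisfies Theorem \ref{T:main}(a), that $q(1)=1$, and that $q(g^{-1})=q(g)^{-1}$ for all $g$. If $a$ normally generates $G$, then
\[
\|q(g)\|_S\le(\|q(a)\|_S+3)\,\|g\|_a .
\]
\end{lemma}

\begin{proof}
By bi-invariance, $q(g_1\cdots g_m)$ is within $m-1$ of $q(g_1)\cdots q(g_m)$. In particular $\|q(xa^{\pm1}x^{-1})\|_S\le\|q(a)\|_S+2$. Now write $g$ as a product of $\|g\|_a$ such conjugates.
\end{proof}

\begin{defn}
A group $\Lambda$ with a conjugation-invariant norm $\nu$ is {\bf large-scale geodesic} if there is $c>0$ such that every $g$ is a product of at most $c\,\nu(g)+c$ elements of norm at most $c$.
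\end{defn}

\begin{lemma}\label{L:countable}
Every countable subset of a large-scale geodesic group $(\Lambda,\nu)$ lies in a countable subgroup $\Gamma$ with a symmetric conjugation-invariant generating set $S$ such that the inclusion $(\Gamma,d_S)\to\Lambda$ is a quasi-isometric embedding.
\end{lemma}

\begin{proof}
Choose a factorisation as in the definition for every $g\in\Lambda$. Let $\Gamma$ be the smallest subgroup which contains the given subset and contains the chosen factors of each of its elements. It is countable. For $S=\{\gamma\in\Gamma:0<\nu(\gamma)\le c\}$ we have $\nu(\gamma)/c\le\|\gamma\|_S\le c\,\nu(\gamma)+c$.
\end{proof}

\section{Twisted trees}\label{S:trees}

\noindent{\bf Running assumption:}
In this section and the next, $\Gamma$ is a countable group with trivial centre and $S\subseteq\Gamma\setminus\{1\}$ is a symmetric conjugation-invariant generating set.

\medskip
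For vertices of a tree, $[x,y]$ denotes the segment joining $x$ to $y$ and $m(x,y,z)$ the median. Thus $v\in[x,y]$ if and only if $m(x,v,y)=v$.

\begin{defn}\label{D:twisted}
A {\bf twisted tree} is a non-empty finite tree with vertices coloured black or white, together with an element $\delta(x,y)\in\Gamma$ for every ordered pair of black vertices, such that:
\begin{enumerate}[label=(\roman*)]
\item every white vertex has exactly three neighbours, all of them black;
\item $\delta(y,x)=\delta(x,y)^{-1}$, and $\delta(x,y)=\delta(x,v)\delta(v,y)$ for every black $v\in[x,y]$;
\item $\delta(x,y)\delta(y,z)\delta(z,x)\in S$ if $x,y,z$ are the neighbours of a white vertex.
\end{enumerate}
\end{defn}

A {\bf block} is a pair of adjacent black vertices or the triple of neighbours of a white vertex. We may prescribe $\delta$ arbitrarily within blocks, subject to (iii) and to $\delta(y,x)=\delta(x,y)^{-1}$. It then extends uniquely, by multiplying along the consecutive black vertices of a segment.

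\begin{void}[Frames]
A {\bf frame} over a black vertex $x$ is a pair $(x,\alpha)$ with $\alpha\in\Gamma$. The group $\Gamma$ acts on frames by right multiplication. Set
\[
\delta\big((x,\alpha),(y,\beta)\big)=\alpha^{-1}\delta(x,y)\beta .
\]
Then $\delta(p\alpha,p'\beta)=\alpha^{-1}\delta(p,p')\beta$. Given a frame $p$ and a black vertex $y$, there is a unique frame $p'$ over $y$ with any prescribed value of $\delta(p,p')$. If $p,r,p'$ lie over $x,v,y$ respectively and $v\in[x,y]$, then
\begin{equation}\label{E:flat}
\delta(p,p')=\delta(p,r)\,\delta(r,p').
\end{equation}
For any three frames,
\begin{equation}\label{E:curv}
\delta(p,p')\,\delta(p',p'')\,\delta(p'',p)\in S\cup\{1\}.
\end{equation}
Indeed, if the median of the three underlying vertices is black, the product is $1$ by \eqref{E:flat}. If it is white, \eqref{E:flat} shows that the product is conjugate to the one in Definition \ref{D:twisted}(iii).
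\end{void}

\begin{defn}
An {\bf embedding} of twisted trees is an injective map of vertices preserving colours and medians, together with a $\Gamma$-equivariant lift to frames preserving $\delta$.
\end{defn}

An embedding need not preserve adjacency, so edges may be subdivided.

\begin{prop}\label{P:amalg}
Given embeddings $T\to T'$ and $T\to T''$, there are embeddings of $T'$ and $T''$ into a common twisted tree which agree on $T$.
\end{prop}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

For a chain of embeddings $T_0\subseteq T_1\subseteq\cdots$, the union $D$ inherits colours, medians, frames and $\delta$. Any statement about finitely many of its vertices can be checked in some $T_n$. An embedding into $D$ means an embedding into some $T_n$. An {\bf automorphism} of $D$ is a bijection of vertices preserving colours and medians, with an equivariant lift to frames preserving $\delta$.

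\begin{prop}\label{P:limit}
There is a chain whose union $D$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Given an embedding $T\to T'$, every embedding $T\to D$ extends to $T'$.
\item Any two embeddings $T\to D$ differ by an automorphism of $D$.
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

We fix such a $D$ and denote its automorphism group by $\A$.

\begin{void}[Branches]
Let $v$ be a black vertex of $D$. Declare vertices $x,y\ne v$ equivalent if $v\notin[x,y]$. The equivalence classes are the {\bf branches} at $v$. We call $v$ their {\bf root} and regard it as part of the data. There are countably many branches in $D$, and each contains a black vertex.
\end{void}

\begin{lemma}\label{L:homog}
\begin{enumerate}[label=(\alph*)]
\item There are infinitely many branches at every black vertex.
\item The group $\A$ acts transitively on the pairs of frames $(p,p')$ over distinct vertices with a given value of $\delta(p,p')$.
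\item If $p,p'$ lie over distinct vertices and $\delta(p,p')\in S\cup\{1\}$, then some frame $r$ over a third vertex satisfies $\delta(r,p)=\delta(r,p')=1$.
\item If $p,p'$ are frames over the roots of branches $U,U'$, then some $g\in\A$ satisfies $gp=p'$ and $gU=U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend a single vertex to a black star with arbitrarily many leaves.

A pair as in (b) is the same as an embedding of the twisted tree consisting of one edge with the given label. So (b) follows from Proposition \ref{P:limit}(b).

For (c), extend this edge $xy$ by a black vertex $z$ with $\delta(z,x)=\delta(z,y)=1$. If $\delta(x,y)=1$, use the path $x,z,y$. If $\delta(x,y)\in S$, use the tripod with leaves $x,y,z$ and a white centre.

For (d), choose frames $r,r'$ over vertices of $U,U'$ with $\delta(p,r)=\delta(p',r')=1$ and apply (b).
\end{proof}

\section{The group of automorphisms}\label{S:aut}

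\begin{void}[Supports]\label{V:support}
An automorphism {\bf fixes} a set of vertices if it fixes each of them and all frames over them. For $K\le\A$ and a branch $U$, let $K[U]$ be the subgroup of elements fixing $U$, and let $K_U$ be the subgroup of elements fixing the complement of $U$. The groups $\A_U$ and $\A_V$ commute when $U$ and $V$ are disjoint.

\emph{For every branch $W$ there is a branch $V$ with $\A[W]\le\A_V$.} To see this, pick a black vertex $w\in W$ and let $V$ be the branch at $w$ containing the root of $W$. The complement of $V$ lies in $W$.
\end{void}

\begin{lemma}[Gluing]\label{L:glue}
Let $v$ be a black vertex. For every branch $U$ at $v$, let $g_U\in\A$ map $v$ to itself. Suppose that all the $g_U$ agree on the frames over $v$, and that $U\mapsto g_UU$ permutes the branches at $v$. Then there is an automorphism which agrees with $g_U$ on $U\cup\{v\}$ for every $U$.
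\end{lemma}

\begin{proof}
The glued map is a bijection, and it preserves $\delta$ by \eqref{E:flat}. Three vertices in distinct branches have median $v$. If $x,y\in U\cup\{v\}$ and $z\notin U$, then $m(x,y,z)=m(x,y,v)$. Hence medians are preserved as well.
\end{proof}

\begin{lemma}\label{L:perm}
Let $p$ be a frame over $v$. Let a group $K$ act freely on a set $\mathcal U$ of branches at $v$, and let $\chi\colon K\to\Gamma$ be a homomorphism. Assume that $\chi$ is trivial or that $\mathcal U$ consists of all branches at $v$. Then the action lifts to a homomorphism $K\to\A$ such that $kp=p\chi(k)$ and such that $K$ fixes the branches at $v$ outside $\mathcal U$.
\end{lemma}

\begin{proof}
For each $U$ in a set of orbit representatives and each $k\in K$, use Lemma \ref{L:homog}(d) to choose $g_{k,U}\in\A$ which maps $U$ to $kU$ and $p$ to $p\chi(k)$. Let $k'\in K$ act on $kU$ as $g_{k'k,U}\,g_{k,U}^{-1}$, and trivially on the branches outside $\mathcal U$. Each of these maps sends $p\gamma$ to $p\chi(k')\gamma$, so Lemma \ref{L:glue} applies. The result is multiplicative in $k'$ by construction.
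\end{proof}

\begin{defn}
Fix a frame $o$ and define $q\colon\A\to\Gamma$ by $q(g)=\delta(o,go)$.
\end{defn}

\begin{prop}\label{P:q}
\begin{enumerate}[label=(\alph*)]
\item $q(1)=1$, $q(g^{-1})=q(g)^{-1}$ and $d_S(q(gh),q(g)q(h))\le1$.
\item If $g$ fixes a frame, then $\|q(g)\|_S\le1$.
\item There is an embedding $\Gamma\le\A$ on which $q$ is the identity.
\end{enumerate}
\end{prop}

\begin{proof}
By invariance, $\delta(o,g^{-1}o)=\delta(go,o)$ and $\delta(go,gho)=q(h)$. So (a) follows from \eqref{E:curv} applied to $o,go,gho$.

If $gp=p$, then $\delta(p,go)=\delta(p,o)$. Hence (b) follows from \eqref{E:curv} applied to $o,p,go$.

For (c), index the branches at the vertex below $o$ by $\Gamma\times\NN$ and apply Lemma \ref{L:perm} with $p=o$ and $\chi=\mathrm{id}_\Gamma$. Then $q(\gamma)=\delta(o,o\gamma)=\gamma$.
\end{proof}

Let $\Delta$ be the graph whose vertices are the frames, where $p$ and $p'$ are adjacent if they lie over distinct vertices and $\delta(p,p')=1$. By Lemma \ref{L:homog}(b), $\A$ acts transitively on its oriented edges.

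\begin{lemma}\label{L:graph}
The distance in $\Delta$ between frames $p$ and $p'$ is at most $2\|\delta(p,p')\|_S+2$.
\end{lemma}

\begin{proof}
Let $p,p'$ lie over $v,v'$. Write $\delta(p,p')=s_1\cdots s_n$ with $s_i\in S$, and put $\gamma_i=s_1\cdots s_i$. Choose a black vertex $w$ in a branch at $v$ which does not contain $v'$. Let $r$ be the frame over $w$ with $\delta(p,r)=1$.

Set $p_i=p\gamma_i$ for even $i$ and $p_i=r\gamma_i$ for odd $i$. Then $\delta(p_{i-1},p_i)=s_i$, so $p_{i-1}$ and $p_i$ are at distance at most $2$ by Lemma \ref{L:homog}(c). The frame $p_n$ is equal or adjacent to $r\gamma_n$. Finally, $v\in[w,v']$, so \eqref{E:flat} gives $\delta(r\gamma_n,p')=\gamma_n^{-1}\delta(p,p')=1$. Thus $r\gamma_n$ is adjacent to $p'$.
\end{proof}

The next two lemmas reduce elements fixing a frame to commutators supported in branches.

\begin{lemma}\label{L:split}
Suppose that $g\in\A$ fixes a frame over $v$, and let $W_1,W_2,W_3$ be distinct branches at $v$. Then $g=g'g''$ with $g'\in\A[W_2]\cup\A[W_3]$ and $g''\in\A[W_1]$.
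\end{lemma}

\begin{proof}
Let $g'$ agree with $g$ on $W_1$. If $gW_1\neq W_1$, let it agree with $g^{-1}$ on $gW_1$. Let it fix all other branches at $v$. It is an automorphism by Lemma \ref{L:glue}, it fixes $W_2$ or $W_3$, and $g'^{-1}g$ fixes $W_1$.
\end{proof}

\begin{lemma}\label{L:shift}
For every branch $U$ there are a branch $U^+$ with $\A_U\le\A_{U^+}$, an element $t_U\in\A_{U^+}$, and a subgroup $L_U\le\A_{U^+}$ isomorphic to the alternating group $A_5$, such that:
\begin{enumerate}[label=(\alph*)]
\item $t_U$ and $L_U$ fix the root of $U$;
\item the branches $t_U^iU$, $i\in\ZZ$, are distinct, and $lU\neq U$ for $1\neq l\in L_U$;
\item every $x\in\A_U$ equals $[\hat x,t_U]$ for some $\hat x\in\A_{U^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\ne U$ be another branch at the root of $U$, and choose $U^+$ with $\A[W]\le\A_{U^+}$. Apply Lemma \ref{L:perm}, with trivial $\chi$, to free actions of $\ZZ$ and of $A_5$ on sets of branches which contain $U$ and omit $W$. This gives $t=t_U$ and $L_U$.

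Given $x$, let $\hat x$ agree with $t^ixt^{-i}$ on $t^iU$ for $i\ge0$ and fix all other branches at the root. Then $\hat x$ fixes $W$, and $\hat x\cdot t\hat x^{-1}t^{-1}=x$.
\end{proof}

We fix these choices for all $U$ and $x$.

\begin{lemma}\label{L:BIP}
Let $K\le\A$ act transitively on branches and contain all the elements $t_U$. Let $1\neq a\in K$ and let $U$ be a branch.
\begin{enumerate}[label=(\alph*)]
\item A commutator of two elements of $K_U$ is a product of four $K$-conjugates of $a^{\pm1}$.
\item Every element of the commutator subgroup of $K_U$ is a product of eight $K$-conjugates of $a^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that $a$ moves a black vertex. Suppose not, let $p$ be a frame, and write $ap=p\gamma$. Given $s\in S$, extend the vertex below $p$ to a tripod with a white centre. This gives frames $r,r'$ with $\delta(p,r)=\delta(p,r')=1$ and $\delta(r,r')=s$. Invariance of $\delta$ forces $ar=r\gamma$ and $ar'=r'\gamma$, and hence $\gamma^{-1}s\gamma=s$. So $\gamma$ is central and therefore trivial. Thus $a$ fixes all frames. White vertices are medians of black ones, so $a=1$, a contradiction.

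Let $av\neq v$ with $v$ black, and let $V$ be a branch at $v$ containing neither $av$ nor $a^{-1}v$. A vertex $x\in V\cap aV$ would satisfy both $v\in[x,av]$ and $av\in[x,v]$, which is impossible. So $V\cap aV=\emptyset$.

(a) After conjugating $a$ in $K$ we may assume that $U\cap aU=\emptyset$. If $x,y\in K_U$, then $ax^{-1}a^{-1}$ commutes with $x$ and $y$. Hence
\begin{equation}\label{E:double}
[x,y]=[[x,a],y],
\end{equation}
which is a product of four conjugates of $a^{\pm1}$ by elements of $\langle x,y\rangle$.

(b) Let $c=c_1\cdots c_n$, where $c_i=[x_i,y_i]$ and $x_i,y_i\in K_U$. With $t=t_U$ put
\[
x=\prod_{i=1}^nt^ix_it^{-i},\qquad y=\prod_{i=1}^nt^iy_it^{-i},\qquad u=\prod_{i=0}^{n-1}t^i(c_{i+1}\cdots c_n)t^{-i}.
\]
Computing separately on each branch $t^iU$ gives
\[
[x,y]=\prod_{i=1}^nt^ic_it^{-i},\qquad [u,t]=c\prod_{i=1}^nt^ic_i^{-1}t^{-i}.
\]
So $c=[u,t][x,y]$. The elements $u,t,x,y$ lie in $K_{U^+}$, and (a) applies.
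\end{proof}

\section{The finitely generated simple group}\label{S:G}

\noindent{\bf Running assumption:}
We keep the assumptions of Section \ref{S:trees} until the proof of Theorem \ref{T:main}.

\begin{void}[A countable subgroup]\label{V:H}
There is a countable subgroup $H\le\A$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item $H$ contains $\Gamma$, and it contains $t_U$ and $L_U$ for every branch $U$;
\item $H$ acts transitively on branches and on oriented edges of $\Delta$;
\item if $g\in H$ in Lemma \ref{L:split}, then $g',g''\in H$;
\item if $x\in H_U$ in Lemma \ref{L:shift}, then $\hat x\in H$.
\end{enumerate}
Indeed, there are countably many branches and frames, so countably many elements suffice for (H1) and (H2). For each element of the group they generate, (H3) and (H4) require countably many more. Adjoin these, repeat, and take the union.

Let $o'$ be a neighbour of $o$ in $\Delta$. The two have a common neighbour by Lemma \ref{L:homog}(c). By (H2) there is $\sigma\in H$ which fixes that frame and satisfies $\sigma o=o'$.
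\end{void}

\begin{lemma}\label{L:H}
Every $h\in H$ can be written as
\[
h=k_1\sigma k_2\sigma\cdots k_d\,\sigma\,k_{d+1},\qquad d\le2\|q(h)\|_S+2,
\]
where the elements $k_i\in H$ fix $o$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $o$ to $ho$ in $\Delta$. It satisfies the stated bound by Lemma \ref{L:graph}. If $d=0$, then $h$ fixes $o$. Otherwise, by (H2), the first step of a shortest path from $o$ to $ho$ ends at $k_1\sigma o$ for some $k_1\in H$ fixing $o$. Apply induction to $(k_1\sigma)^{-1}h$.
\end{proof}

\begin{void}[Definition of $G$]
Let $W_1,W_2,W_3$ be distinct branches at the vertex below $o$. Fix a branch $U$. By paragraph \ref{V:support} and (H2), there are $b_1,b_2,b_3\in H$ such that $H[W_i]\le b_iH_Ub_i^{-1}$. Lemma \ref{L:H} and (H3) now give
\begin{equation}\label{E:genH}
H=\langle H_U,\sigma,b_1,b_2,b_3\rangle .
\end{equation}

Put $V=U^+$, $Z=V^+$, $L=L_V$ and $t=t_Z$. Let $\lambda_1,\lambda_2,\ldots\colon L\to H_Z$ list the homomorphisms $l\mapsto hlh^{-1}$ with $h\in H_V$, each of them at least twice. By (H4), every element of $H_U$ is a commutator of two elements of $H_V$. Applying \eqref{E:double} with $1\neq a\in L$, we obtain
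\begin{equation}\label{E:HU}
H_U\le\langle\lambda_n(L):n\ge1\rangle .
\end{equation}

Define $\rho_n\colon L\to H$ by $\rho_n(l)=t^{2^n}\lambda_n(l)t^{-2^n}$. Its image is supported in $t^{2^n}Z$, and these are distinct branches at the root of $Z$. By Lemma \ref{L:glue} there is a homomorphism $\rho\colon L\to\A$ such that $\rho(l)$ agrees with $\rho_n(l)$ on $t^{2^n}Z$ for every $n\geq 1$ and fixes all other branches at that root. Set
\[
G=\langle\sigma,\,b_1,\,b_2,\,b_3,\,t,\,\rho(L)\rangle .
\]
This group is finitely generated because $L$ is finite.
\end{void}

\begin{lemma}\label{L:HinG}
$G=\langle H,\rho(L)\rangle$.
\end{lemma}

\begin{proof}
Given $n$, choose $m\neq n$ with $\lambda_m=\lambda_n$. The element $t^{-2^n}\rho(l)t^{2^n}$ preserves every branch at the root of $Z$. It is supported in the branches $t^{2^i-2^n}Z$, $i\ge1$, and it agrees with $\lambda_n(l)$ on $Z$. The equation $2^i-2^n=2^j-2^m$ forces $i=n$ and $j=m$. Therefore
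\[
\big[t^{-2^n}\rho(l)t^{2^n},\;t^{-2^m}\rho(l')t^{2^m}\big]=\lambda_n([l,l']).
\]
Since $L$ is perfect, $\lambda_n(L)\le G$. Now \eqref{E:genH} and \eqref{E:HU} show that $H\le G$.
\end{proof}

The infinite products $\rho(l)$ could in principle create new unbounded directions in $G$. The next lemma rules this out, again because $L$ is perfect. Let $N(W)$ denote the commutator subgroup of $G[W]$. Note that $N(W)\le N(W')$ if $W'\subseteq W$, and that $gN(W)g^{-1}=N(gW)$ for $g\in G$.

\begin{lemma}\label{L:tame}
For every $g\in G$ and every branch $W$ there is a branch $W'\subseteq W$ such that $g\in H\cdot N(W')$.
\end{lemma}

\begin{proof}
Call $g$ \emph{tame} if the conclusion holds for all $W$. Elements of $H$ are tame.

Consider $\rho(l)$ and a branch $W$. Let $z$ be the root of $Z$, and choose a black vertex $w\in W$ different from $z$. Let $W'$ be a branch at $w$ which contains neither $z$ nor the root of $W$. Then $W'\subseteq W$, and $W'$ lies in a single branch at $z$.

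If that branch is none of the $t^{2^n}Z$, then the perfect group $\rho(L)$ fixes $W'$, so $\rho(l)\in N(W')$. If it is $t^{2^n}Z$, then $l\mapsto\rho_n(l)^{-1}\rho(l)$ is the homomorphism obtained from $\rho$ by omitting the $n$th factor. Its image is a perfect subgroup of $G$ which fixes $W'$. Hence $\rho(l)\in\rho_n(l)N(W')$. In both cases $\rho(l)$ is tame.

Finally, let $g_1,g_2$ be tame and let $W$ be given. Write $g_2=h_2k_2$ with $h_2\in H$, $k_2\in N(W')$ and $W'\subseteq W$. Using the branch $h_2W'$, write $g_1=h_1k_1$ with $h_1\in H$, $k_1\in N(h_2W'')$ and $W''\subseteq W'$. Then
\[
g_1g_2=h_1h_2\cdot(h_2^{-1}k_1h_2)\,k_2\in H\cdot N(W'').
\]
So products of tame elements are tame. The set $H\cup\rho(L)$ is symmetric and generates $G$, which completes the proof.
\end{proof}

\begin{prop}\label{P:upper}
Let $1\neq a\in G$. Every $g\in G$ is a product of at most $32\|q(g)\|_S+112$ conjugates of $a^{\pm1}$. In particular, $G$ is simple.
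\end{prop}

\begin{proof}
Lemma \ref{L:BIP} applies to $K=G$ by (H1), (H2) and Lemma \ref{L:HinG}. By (H4) and Lemma \ref{L:BIP}(a), an element of $H$ supported in a branch is a product of four conjugates of $a^{\pm1}$. By (H3) and paragraph \ref{V:support}, an element of $H$ fixing a frame is then a product of eight. This includes $\sigma$. So Lemma \ref{L:H} writes any $h\in H$ as a product of at most
\[
8\,(4\|q(h)\|_S+5)=32\|q(h)\|_S+40
\]
conjugates.

By Lemma \ref{L:tame}, $g=hk$ with $h\in H$ and $k\in N(W)$ for some branch $W$. Paragraph \ref{V:support} and Lemma \ref{L:BIP}(b) show that $k$ is a product of eight conjugates. Moreover $k$ fixes a frame, so $\|q(h)\|_S\le\|q(g)\|_S+2$ by Proposition \ref{P:q}. The total is at most $32\|q(g)\|_S+64+40+8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Gamma$ and $S$ now be arbitrary. The restricted wreath product $\Gamma'=A_5\wr\Gamma$ is countable, contains $\Gamma$, and has trivial centre. Let $\pi\colon\Gamma'\to\Gamma$ be the projection, and set $S'=\pi^{-1}(S\cup\{1\})\setminus\{1\}$. This is a symmetric conjugation-invariant generating set, and
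\[
\|\pi(\gamma)\|_S\le\|\gamma\|_{S'}\le\|\pi(\gamma)\|_S+1\qquad(\gamma\in\Gamma').
\]
Apply the construction to $(\Gamma',S')$. We obtain a finitely generated simple group $G\ge\Gamma'$ and a map $q'\colon G\to\Gamma'$. Put $q=\pi\circ q'$.

By Proposition \ref{P:q}, the map $q$ is the identity on $\Gamma$, commutes with inversion, and satisfies (a). Lemma \ref{L:lower} gives the lower bound in (b), and Proposition \ref{P:upper} gives the upper bound. Applied to elements of $\Gamma$, (b) says that the inclusion is a quasi-isometric embedding.

For any $g\in G$, (a) gives $\|q(q(g)^{-1}g)\|_S\le1$. Hence $\|q(g)^{-1}g\|_a\le176$ by (b). Thus $\Gamma$ is coarsely dense in $G$, and $q$ is a coarse isomorphism inverse to the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:classification}]
Clearly (c) implies (b). The two conditions in (a) are quasi-isometry invariants and hold for word metrics on countable groups, so (b) implies (a).

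Assume (a). Lemma \ref{L:countable} provides a countable coarsely dense subgroup $\Gamma\le\Lambda$ and a set $S$ for which the inclusion is a quasi-isometry. With $G$ and $q$ from Theorem \ref{T:main}, the composition $G\to\Gamma\to\Lambda$ is a coarse isomorphism.
\end{proof}

\section{Example: Dependence on the ultrafilter}\label{S:cones}

\begin{void}
For each prime $p$, give $\PSU(p)$ a bi-invariant Riemannian metric of diameter $1/p$. For a set $A$ of primes, give $K_A=\prod_{p\in A}\PSU(p)$ the supremum metric. This metric induces the product topology, so $K_A$ is compact and $\pi_1(K_A)=\prod_{p\in A}\ZZ/p$.

Let $A_1,A_2,\ldots$ list the finite sets of primes, each infinitely often, and write $M_j=K_{A_j}$. Norm its Lie algebra $\mathfrak m_j$ by the maximum of the norms on the factors. Choose $0<r_j\le1$ such that, for all $r\le r_j$, the exponential map is a $2$-bi-Lipschitz bijection between the $r$-balls about $0\in\mathfrak m_j$ and $1\in M_j$. Choose positive integers $\ell_j$ with $\ell_j\ge j\,\ell_{j-1}/r_j$ for $j\ge2$. Define
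\[
\Lambda=\bigoplus_{j\ge1}M_j,\qquad \nu(g)=\max_j\,\ell_j\|g_j\|.
\]
This group is separable and geodesic, and $\nu$ is conjugation-invariant.
\end{void}

\begin{proof}[Proof of Theorem \ref{T:cones}]
By Theorem \ref{T:classification}, $\Lambda$ is coarsely isomorphic to a finitely generated simple group $G$. By paragraph \ref{V:coarse} it suffices to compute cones of $\Lambda$.

Given $A$, choose $j_1<j_2<\cdots$ with $A_{j_n}=A\cap[1,n]$. Let $\omega$ be a non-principal ultrafilter containing $\{\ell_{j_n}:n\ge1\}$. Then $\Cone_\omega(\Lambda)$ is an ultralimit of the groups $(\Lambda,\nu/\ell_j)$ along $j=j_n$. Decompose
\[
\Lambda=\Big(\bigoplus_{i<j}M_i\Big)\times M_j\times\Big(\bigoplus_{i>j}M_i\Big).
\]
The ultralimit is the product of the ultralimits of the three factors.

The first factor has rescaled diameter at most $\ell_{j-1}/\ell_j\le1/j$. Its ultralimit is a point.

The second factor is $K_{A\cap[1,n]}$ with its original metric. The projection onto it from the compact group $K_A$ changes distances by at most $1/n$. Its ultralimit is therefore $K_A$.

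For the third factor, norm $E_j=\bigoplus_{i>j}\mathfrak m_i$ by $\max_i(\ell_i/\ell_j)|X_i|$. We have $j\ell_j/\ell_i\le r_i$ for all $i>j$. So the coordinatewise exponential map is a $2$-bi-Lipschitz bijection from the ball of radius $j$ in $E_j$ onto the ball of radius $j$ in the third factor. The ultralimit of that factor is thus homeomorphic to the ultralimit $E$ of the normed spaces $E_j$, which is a Banach space.

Consequently $\Cone_\omega(G)\cong E\times K_A$. It is contractible when $A=\emptyset$. In general, its fundamental group has an element of prime order $p$ if and only if $p\in A$.
\end{proof}

\section{Example: Dependence on scaling}\label{S:scaling}

\begin{void}
We recall what we need from \cite{KL}. For an unbounded set $T\subseteq(0,\infty)$, the elements of the directional cone $\tC(G,T)$ are represented by certain functions $f\colon T\to G$, multiplied pointwise. These include $t\mapsto g^{\lfloor t\rfloor}$ for every $g\in G$. A function represents the identity if and only if $\|f(t)\|/t\to0$ as $t\to\infty$ in $T$ \cite[Lemma 5.6]{KL}. The group $G$ is {\bf independent of scaling} if the restriction map $\tC(G,T')\to\tC(G,T)$ is an isometry whenever $T\subseteq T'$ \cite[Definition 8.1]{KL}.
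\end{void}

\begin{proof}[Proof of Theorem \ref{T:scaling}]
Give $\SU(2)$ a bi-invariant Riemannian metric and set $\ell_j=(j!)^2$. The group
\[
\Lambda=\Big\{g\in\prod_{j\ge1}\SU(2)\ :\ \nu(g):=\sup_j\ell_j\|g_j\|<\infty\Big\}
\]
is geodesic. Choose $X,Y\in\mathfrak{su}(2)$ with $c=\|[\exp X,\exp Y]\|>0$. Define $x,y\in\Lambda$ by $x_j=\exp(X/\ell_j)$ and $y_j=\exp(Y/\ell_j)$. Looking at the $j$th coordinate, we get
\begin{equation}\label{E:large}
\nu([x^n,y^n])\ge cn\qquad\text{for }n=\ell_j .
\end{equation}

There is a constant $C$ such that $\|[\exp uX,\exp uY]\|\le C\min\{1,u^2\}$ for all $u\ge0$. Hence $\nu([x^n,y^n])\le C\sup_i\min\{\ell_i,n^2/\ell_i\}$. If $n^2=\ell_j\ell_{j+1}$, the supremum is at most $\ell_j$. Therefore
\begin{equation}\label{E:small}
\nu([x^n,y^n])\le\frac{Cn}{j+1}\qquad\text{for }n=j!\,(j+1)!\,.
\end{equation}

Apply Lemma \ref{L:countable} to $\{x,y\}$, and then Theorem \ref{T:main}. We obtain a finitely generated simple group $G$ containing $\langle x,y\rangle$, on which the word norm of $G$ is quasi-isometric to $\nu$. By \eqref{E:large}, the function $t\mapsto[x^{\lfloor t\rfloor},y^{\lfloor t\rfloor}]$ represents a non-trivial element of $\tC(G,(0,\infty))$. By \eqref{E:small}, its restriction to $T=\{j!\,(j+1)!:j\ge1\}$ represents the identity. So the restriction map is not injective.
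\end{proof}

\section{Example: Banach spaces}\label{S:Banach}

We use the following standard facts \cite[Section 2.2]{Cal}. A homogeneous quasimorphism $\varphi$ with defect $D(\varphi)$ is conjugation-invariant, is additive on abelian subgroups, and is bounded by $D(\varphi)$ on commutators. The homogenisation of a quasimorphism with defect $D$ has defect at most $4D$.

\begin{proof}[Proof of Theorem \ref{T:Banach}]
Let $\Gamma$ be a countable dense $\QQ$-subspace of $E$, and let $S$ consist of its non-zero vectors of norm at most $1$. Then $\|\gamma\|_S=\lceil|\gamma|\rceil$. Take $G$ and $q$ from Theorem \ref{T:main}. The map $q\colon G\to E$ is a coarse isomorphism. Let $a\in G$ be a non-trivial commutator.

Every $\varphi\in Q(G)$ satisfies $|\varphi(g)|\le2D(\varphi)\|g\|_a$. So $\varphi|_\Gamma$ is additive and is bounded by $352D(\varphi)$ on $S$. It therefore extends to a continuous linear functional on $E$. This defines a bounded linear map $Q(G)\to E^*$.

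If $\varphi$ vanishes on the coarsely dense subgroup $\Gamma$, then it is bounded, and so it is zero. Thus the map is injective.

Conversely, let $f\in E^*$. By Theorem \ref{T:main}(a), $f\circ q$ is a quasimorphism with defect at most $|f|$. Its homogenisation has defect at most $4|f|$ and agrees with $f$ on $\Gamma$. This gives a bounded inverse.
\end{proof}

\appendix

\section{Proofs for Section \ref{S:trees}}\label{app}

\begin{proof}[Proof of Proposition \ref{P:amalg}]
Choosing a new base frame $(x,\alpha_x)$ over each black vertex replaces $\delta(x,y)$ by $\alpha_x^{-1}\delta(x,y)\alpha_y$ and gives an isomorphic twisted tree. We may therefore assume that both embeddings are inclusions which preserve $\delta$ on vertices.

We use two ways of enlarging a twisted tree.
\begin{itemize}[leftmargin=*]
\item \emph{Wedge.} Identify one of its black vertices with a black vertex of another twisted tree, keeping the values of $\delta$ on all blocks.
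\item \emph{Insertion.} Let $e$ be an edge with a black endpoint $x$. Let $Y$ be a twisted tree with black vertices $y,y'$, possibly equal, such that $\delta(y,y')=1$. Detach $e$ from $x$, attach it to $y'$, and identify $x$ with $y$. Keep the values of $\delta$ on all blocks, with $y'$ replacing $x$ in the block to which $e$ belongs.
\end{itemize}
In both cases the original tree embeds in the result. For an insertion this holds because a segment through $e$ acquires only the factor $\delta(y,y')^{\pm1}=1$.

For each edge $e$ of $T$, choose a black endpoint $x_e$ and call the other endpoint $w_e$. Since $T$ is closed under medians in $T'$, its convex hull in $T'$ is a subdivision of $T$. No further edges are attached at white vertices of $T$, as these already have degree three.

Let $x_e'$ be the neighbour of $w_e$ on the segment $[x_e,w_e]$ of $T'$. We may assume that $x_e'$ is black. Indeed, if it is white, then $w_e$ is black, and we enlarge $T'$ by inserting a single edge at $w_e$. If $x_e'\neq x_e$, then $x_e'\notin T$, and we choose its base frame so that $\delta(x_e,x_e')=1$.

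Let $Y_e'$ consist of $[x_e,x_e']$ and all subtrees hanging off the convex hull at vertices of this segment other than $x_e$. It is a twisted tree. By Definition \ref{D:twisted}(ii), the block of $T'$ to which the edge $x_e'w_e$ belongs carries the same values of $\delta$ as the block of $T$ to which $e$ belongs. Hence $T'$ is obtained from $T$ by inserting $Y_e'$ in every edge $e$ at $x_e$, and wedging twisted trees at black vertices of $T$. In the same way $T''$, enlarged if necessary, is obtained by inserting trees $Y_e''$ and by wedges.

Now insert in each edge $e$ of $T$ the concatenation of $Y_e'$ and $Y_e''$, in which the second marked vertex of $Y_e'$ is identified with the first marked vertex of $Y_e''$. Also perform the wedges of both $T'$ and $T''$. The resulting twisted tree is obtained from $T'$ by insertions and wedges, and likewise from $T''$. The two embeddings agree on $T$.
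\end{proof}

\begin{proof}[Proof of Proposition \ref{P:limit}]
Let $T_0$ be a single black vertex. Since $\Gamma$ is countable, for each $T_n$ there are, up to isomorphism, only countably many pairs of embeddings $T\to T_n$ and $T\to T'$. Use a diagonal enumeration to treat one such pair at each stage, so that every pair is eventually treated. At stage $k\ge n$, the pair is treated by taking $T_{k+1}$ to be an amalgam of $T_k$ and $T'$ over $T$, as in Proposition \ref{P:amalg}. The union $D$ satisfies (a).

For (b), let $f,f'\colon T\to D$ be embeddings. Choose $n$ with $f(T)\subseteq T_n$. By (a), $f'f^{-1}$ extends to an embedding $T_n\to D$. Its image lies in some $T_k$ with $k>n$. By (a) again, its inverse extends to an embedding $T_k\to D$. Continue in this way, alternately enlarging the domain and the range to later terms of the chain. The union of these maps is an automorphism $g$ with $g\circ f=f'$.
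\end{proof}

\end{document}
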